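# Small trees, short proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $k$MST problem asks for a minimum-weight tree spanning at least $k$ nodes of an edge-weighted graph. Ravi, Sundaram, Marathe, Rosenkrantz and Ravi gave the first approximation algorithm for it, with performance ratio $2\sqrt{k}$. We give a short, self-contained proof of their theorem. The algorithm performs one truncated graph search for each pair of nodes, and the analysis charges each shortest path it buys to a separate edge of an optimal tree. A small variation lowers the ratio to $\sqrt{2k}$.

# 1 Introduction

## 1.1 Motivation: small trees

An observatory has surveyed a hundred sites on a plateau and can afford antennas at twenty of them. The antennas must be cabled together, and trenches are expensive. Which twenty sites should it use? This is an instance of the *$k$MST problem*: given an undirected graph with nonnegative edge weights, find a lightest tree that spans at least $k$ nodes. Ravi, Sundaram, Marathe, Rosenkrantz and Ravi [10] showed that the problem is NP-hard and proved the following theorem, their main result for general graphs.

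**Theorem 1.1 ([10, Theorem 1.2])** *Given an undirected $n$-node graph $G$ with nonnegative edge weights and a positive integer $k\le n$, one can find in polynomial time a tree on at least $k$ nodes whose weight is at most $2\sqrt{k}\cdot OPT$. Here $OPT$ is the least weight of a tree on $k$ nodes in $G$.*

We assume throughout that some tree on $k$ nodes exists, as it does when $G$ is connected.

## 1.2 Approximation algorithms

Much better ratios are now known. Awerbuch, Azar, Blum and Vempala [2] obtained $O(\log^2 k)$, and Blum, Ravi and Vempala [3] obtained a constant. Garg lowered the constant to 3 [7] and then to 2 [8]; see [4, 6] for streamlined accounts. Gholami, Hajiaghayi, Jabbarzade, Mahdavi and Yun [9] have recently announced 1.94281. Each of these results implies Theorem 1.1, with exhaustive search for bounded $k$ where necessary. However, [2] needs a multiscale analysis of cluster merging followed by repeated calls to reach $k$ nodes, and the constant factors rest on the primal-dual method. A ratio of $O(\sqrt{k})$ also follows from the greedy density method of Charikar et al. [5] for directed Steiner trees.

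The most elementary earlier proof that we know is the original one [10, Section 3]. It merges clusters in the order of Kruskal's algorithm. Once at most $\sqrt{k}$ clusters cover $k$ nodes, each merge is followed by a second procedure that searches for a root cluster and a radius. The analysis uses an induction over the merges. It then distinguishes two cases, according to whether merging stops before the number of optimal edges between clusters falls below $\sqrt{k}$. The purpose of this process is to catch the moment at which the edges being merged have weight about $OPT/\sqrt{k}$, a quantity that the algorithm does not know.

## 1.3 A short proof

Our observation is that this moment need not be caught, because the number of clusters need not be bounded by $\sqrt{k}$. Let $D$ be the distance from one node $r$ of an optimal tree to the node of that tree farthest from $r$. Within distance $D$ of $r$ we allow just two kinds of purchase:

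- an edge of weight at most $D/\sqrt{k}$;
- a shortest path from $r$, of weight at most $D$.

An edge of the optimal tree that is too heavy to be bought as an edge can be replaced by a path, and *that edge alone pays for the path*, up to a factor $\sqrt{k}$. This holds however many such edges there are; when the optimal tree is a large star with unit weights, all $k-1$ edges are replaced. Since $D$ is a distance between two nodes, we can simply try every pair. The merging process, the induction and the case distinction all disappear.

Several ingredients come from [10]. Using cheap edges inside clusters and shortest paths between them is the idea of its Section 3. Taking the largest components first is how its Section 2 solves instances with two edge weights. Guessing a farthest pair, and dividing their distance by $\sqrt{k}$, occurs in its algorithm for points in the plane (Section 4). Discarding nodes far from a guessed root is also standard in later work such as [6, 7]. Our contribution is to combine these so that the general problem is in effect rounded to the two-weight case, and to analyze the result edge by edge. No result of these papers is used in the proof.

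The same argument gives a smaller constant if the root is an edge.

**Theorem 1.2** *Theorem 1.1 remains true with $\sqrt{2k}$ in place of $2\sqrt{k}$.*

Section 2 contains the whole proof of Theorem 1.1. Section 3 proves Theorem 1.2, and we end with some remarks.

# 2 The approximation algorithm

We write $w$ for weight, $d$ for shortest-path distance in $G$, and $m$ for the number of edges of $G$.

## 2.1 The algorithm and its running time

**Algorithm Search-Jump**

I. **For** each ordered pair of nodes $(r,s)$ with $D=d(r,s)$ finite, allowing $r=s$, **do**

1. Let $H$ consist of the nodes within distance $D$ of $r$ and the edges between them of weight at most $D/\sqrt{k}$. If $H$ has fewer than $k$ nodes, skip this pair.
2. Let $C_0$ be the component of $H$ containing $r$, and let $C_1,C_2,\dots$ be the other components, largest first. Explore $C_0,C_1,\dots$ in turn by breadth-first search, starting $C_0$ at $r$ and each other component at any node. Stop as soon as $k$ nodes have been reached in all.
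3. The *candidate* for $(r,s)$ consists of the search trees together with a *jump* to each search tree after the first, that is, a shortest path in $G$ from $r$ to its starting node.

II. **Output** a spanning tree of the lightest candidate.

Every candidate is a connected subgraph of $G$ with at least $k$ nodes, so the output is feasible.

Compute a shortest-path tree from every node once, using Dijkstra's algorithm. Each pair then takes $O(m+n)$ time, if we bucket-sort the components and take the jumps from the shortest-path tree of $r$. The total time is $O(n^2(m+n))$. Square roots are not needed, since the test in Step 1 is $k\,w(e)^2\le D^2$.

## 2.2 The performance guarantee

**Proof of Theorem 1.1:** Let $T$ be a tree on $k$ nodes of weight $OPT$. Let $r$ be any node of $T$, let $s$ be a node of $T$ farthest from $r$ in $G$, and consider the iteration for $(r,s)$. Since $T$ contains a path from $r$ to $s$, we have $D\le OPT$. Every node of $T$ lies in $H$, so the pair is not skipped.

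Let $h$ be the number of edges of $T$ that are missing from $H$. Each has weight more than $D/\sqrt{k}$, so
$$hD\le \sqrt{k}\cdot OPT.$$

Deleting these edges cuts $T$ into $h+1$ subtrees of $H$, one of which contains $r$. Thus $C_0$ and at most $h$ other components together contain at least $k$ nodes. The algorithm takes the largest other components first, so it makes at most $h$ jumps.

Each jump has weight at most $D$. The search trees have fewer than $k$ edges in all, each of weight at most $D/\sqrt{k}$. Hence the candidate has weight at most
$$k\cdot\frac{D}{\sqrt{k}}+hD\;\le\;\sqrt{k}\cdot OPT+\sqrt{k}\cdot OPT\;=\;2\sqrt{k}\cdot OPT. \qquad\square$$

# 3 A better constant

We now start from the middle of the optimal tree, which gives $D\le OPT/2$. The midpoint of a longest path is used in [10, Section 6] to find trees of minimum diameter, and Arya and Ramesh [1] guess an edge of an optimal $k$MST to improve Garg's ratio.

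**Proof of Theorem 1.2:** The case $k=1$ is trivial, so let $k\ge2$ and put $\alpha=\sqrt{k/2}\ge1$. Modify the algorithm to try every edge $e=uv$ and every node $s$ for which $D=\min\{d(u,s),d(v,s)\}$ is finite. The graph $H$ now consists of the nodes within distance $D$ of $\{u,v\}$, the edges between them of weight at most $D/\alpha$, and the edge $e$. The first search starts from the two-node tree formed by $e$, and each jump starts from the nearer of $u$ and $v$. The running time remains polynomial.

Let $T$ be an optimal tree on $k$ nodes, and let $P$ be a heaviest path in $T$ with at least one edge. Choose an edge $e=uv$ of $P$ that can be subdivided by a point $z$ splitting $P$ into halves of equal weight. The path in $T$ from $z$ to any node passes through $u$ or $v$, and it meets one of the halves only at $z$. Its weight is therefore at most $w(P)/2$, since otherwise adding that half would give a path heavier than $P$. So if $s$ is a node of $T$ farthest from $\{u,v\}$ in $G$, then $D\le OPT/2$, and $H$ contains every node of $T$.

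Let $h$ be the number of edges of $T$ missing from $H$. They differ from $e$ and each has weight more than $D/\alpha$, so $hD\le\alpha\,(OPT-w(e))$. As in Section 2.2, there are at most $h$ jumps. Using $\alpha\ge 1$ and $k=2\alpha^2$, the candidate has weight at most
$$w(e)+\frac{kD}{\alpha}+hD\;\le\;\frac{kD}{\alpha}+\alpha\cdot OPT\;\le\;2\alpha\cdot OPT\;=\;\sqrt{2k}\cdot OPT. \qquad\square$$

# 4 Closing remarks

## 4.1 Rooted trees

The node $r$ in Section 2.2 was an arbitrary node of $T$, and every candidate contains its root. Keeping $r$ fixed therefore gives ratio $2\sqrt{k}$ for the version of the problem in which the tree must contain a prescribed node.

## 4.2 Future research

Our algorithm recognizes only two prices, $D/\sqrt{k}$ and $D$, which is why a greedy choice of components suffices. A finer rounding would lose less, but three distinct weights already make the problem NP-hard [10, Section 2]. We do not know whether a constant ratio admits a proof of comparable length.

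# References

[1] S. Arya and H. Ramesh. A 2.5-factor approximation algorithm for the $k$-MST problem. *Information Processing Letters* 65, 1998.

[2] B. Awerbuch, Y. Azar, A. Blum and S. Vempala. New approximation guarantees for minimum-weight $k$-trees and prize-collecting salesmen. *SIAM Journal on Computing* 28, 1998.

[3] A. Blum, R. Ravi and S. Vempala. A constant-factor approximation algorithm for the $k$-MST problem. *Journal of Computer and System Sciences* 58, 1999.

[4] E. Breen, R. Mirka, Z. Wang and D. P. Williamson. Revisiting Garg's 2-approximation algorithm for the $k$-MST problem in graphs. *Proc. SOSA*, 2023. arXiv:2306.01867.

[5] M. Charikar, C. Chekuri, T. Cheung, Z. Dai, A. Goel, S. Guha and M. Li. Approximation algorithms for directed Steiner problems. *Journal of Algorithms* 33, 1999.

[6] F. A. Chudak, T. Roughgarden and D. P. Williamson. Approximate $k$-MSTs and $k$-Steiner trees via the primal-dual method and Lagrangean relaxation. *Mathematical Programming* 100, 2004.

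[7] N. Garg. A 3-approximation for the minimum tree spanning $k$ vertices. *Proc. 37th FOCS*, 1996.

[8] N. Garg. Saving an epsilon: a 2-approximation for the $k$-MST problem in graphs. *Proc. 37th STOC*, 2005.

[9] I. Gholami, M. T. Hajiaghayi, P. Jabbarzade, M. Mahdavi and C. Yun. A 1.94281-approximation for $k$-MST. arXiv:2612.22839, 2026.

[10] R. Ravi, R. Sundaram, M. V. Marathe, D. J. Rosenkrantz and S. S. Ravi. Spanning trees short or small. *SIAM Journal on Discrete Mathematics* 9, 1996. Section and theorem numbers above refer to arXiv:math/9409222.
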